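\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs,enumerate,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bQ}{\overline{\mathbb Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Clf}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\bfxi}{{\boldsymbol{\xi}}}
\newcommand{\bfz}{{\boldsymbol{z}}}
\newcommand{\bftheta}{{\boldsymbol{\theta}}}
\newcommand{\bfu}{{\boldsymbol{u}}}
\newcommand{\bfn}{{\boldsymbol{n}}}
\newcommand{\bfzero}{{\boldsymbol{0}}}
\newcommand{\lambdasn}{\lambda_{(S^1)^N}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
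\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teor]{Remark}

\begin{document}

\title[An elementary proof of quantitative equidistribution]{An elementary
proof of the quantitative equidistribution of small points in the
$N$-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, with smaller constants, of the quantitative form of
Bilu's equidistribution theorem due to D'Andrea, Narv\'aez-Clauss and Sombra.
The main step is to apply Hadamard's inequality to a Vandermonde matrix, after
moving the conjugates of an algebraic number by an automorphism of the unit
disc. Neither potential theory nor Siegel's lemma is used.
\end{abstract}
\maketitle

\section{Introduction}

Bilu \cite{bilu} proved that, along a sequence of algebraic points of a torus
whose heights tend to zero and which has only finitely many terms in each
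proper algebraic subgroup, the Galois orbits become uniformly distributed on
the unit polycircle. In dimension one, rates of convergence were obtained by
Petsche \cite{Petsche} and by Favre and Rivera-Letelier \cite{FRL}. D'Andrea,
Narv\'aez-Clauss and Sombra \cite{DNS} obtained a rate in every dimension. The
purpose of this paper is to prove their theorem by elementary means.

We begin with the notation, which follows \cite{DNS}. We regard $\bQ$ as a
subfield of $\CC$. Let $\xi\in\bQ^\times$ have degree $d=\deg(\xi)$, and let
$f_\xi=a\prod_{j=1}^d(x-\alpha_j)$, with $a>0$, be its minimal polynomial over
$\Z$. The {\em Weil height} of $\xi$ is the logarithmic Mahler measure of
$f_\xi$ divided by $d$, that is,
\begin{equation}\label{defh}
\h(\xi)=\frac1d\log\Big(a\prod_{j=1}^d\max\{1,|\alpha_j|\}\Big).
\end{equation}
Let $N\geq1$. For $\bfn\in\Z^N$, write
$\chi^\bfn(\bfz)=z_1^{n_1}\cdots z_N^{n_N}$ and
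$\|\bfn\|_1=|n_1|+\dots+|n_N|$. The {\em height} and the {\em generalized
degree} of $\bfxi=(\xi_1,\dots,\xi_N)\in(\bQ^\times)^N$ are
$$\h(\bfxi)=\sum_{l=1}^N\h(\xi_l)\quad\text{ and }\quad
\D(\bfxi)=\min_{\bfn\neq\bfzero}\|\bfn\|_1\deg(\chi^\bfn(\bfxi)).$$
We write $\mu_S$ for the uniform probability measure on a finite set $S$, and
$\lambdasn$ for the Haar probability measure on the unit polycircle
$(S^1)^N\subset(\CC^\times)^N$.

On $(\CC^\times)^N$ we use the coordinates
$(\bftheta,\bfu)\in(\R/\Z)^N\times\R^N$ given by $z_l=e^{2\pi i\theta_l+u_l}$,
and the distance
$$\dist((\bftheta,\bfu),(\bftheta',\bfu'))=\left(\sum_{l=1}^N
\Big(\frac{|e^{2\pi i\theta_l}-e^{2\pi i\theta_l'}|^2}{4\pi^2}
+|u_l-u_l'|^2\Big)\right)^{\frac12}.$$
The set of {\em test functions} $\F$ consists of those
$F:(\CC^\times)^N\to\R$ such that
\begin{enumerate}[(i)]
\item $F$ has a finite Lipschitz constant $\lip(F)$ for this distance;
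\item $F_0(\bftheta)=F(\bftheta,\bfzero)$ is of class $\Clf^{N+1}$ on
$(\R/\Z)^N$.
\end{enumerate}
For a continuous function $H$ on $(\R/\Z)^N$, we put
$\wh H(\bfn)=\int H(\bftheta)e^{-2\pi i\bfn\cdot\bftheta}d\bftheta$ and
$\|\wh H\|_{\mathrm L^1}=\sum_{\bfn\in\Z^N}|\wh H(\bfn)|$.

We can now state the result.

\begin{teor}\label{maintheor}
Let $\bfxi\in(\bQ^\times)^N$ be a point with $\h(\bfxi)\leq1$ and Galois orbit
$S$, and let $F\in\F$. Then
$$\left|\int Fd\mu_S-\int Fd\lambdasn\right|\leq
c(F)\left(4\h(\bfxi)+4\,\frac{\log(\D(\bfxi)+1)}{\D(\bfxi)}\right)^{\frac12},$$
where
$$c(F)=\lip(F)+\frac1\pi\sum_{l=1}^N
\left\|\wh{\frac{\partial F_0}{\partial\theta_l}}\right\|_{\mathrm L^1}<\infty.$$
\end{teor}

This contains \cite[Theorem 1.2]{DNS} together with the explicit bound for
$c(F)$ that accompanies it. There, the second coefficient $4$ is a constant
$C\leq64$, and the coefficients $1$ and $1/\pi$ in $c(F)$ are $2$ and $16$.

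Monomial maps and Fourier series reduce the theorem to a bound for the average
of $z/|z|$ over the conjugates of a single algebraic number. We take this
reduction from \cite{DNS}, where it follows the approach of \cite{bilu}, and we
give it in full. The difficulty lies in the one-dimensional bound. In
\cite{DNS}, it is deduced from the potential-theoretic theorem of \cite{FRL},
with constants computed in Narv\'aez-Clauss's thesis, by truncating $z/|z|$ and
estimating the Lipschitz constant of the truncation on the Riemann sphere.
Carneiro and Das \cite{CD}, who extended the theorem to less regular test
functions, found another proof of the one-dimensional bound
\cite[Lemma 9]{CD}. Refining the method of \cite{Petsche}, they construct
auxiliary polynomials with zeros of growing multiplicity from the
Bombieri--Vaaler form of Siegel's lemma \cite{BV}, and then use ideas from
Soundararajan's proof of the Erd\H{o}s--Tur\'an inequality \cite{Sound}. They
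also point to a related estimate of Baker and Masser \cite[Corollary 1.3]{BM},
whose paper they list among those using tools from potential theory.

Our proof of this bound (Proposition \ref{propone}) consists in estimating one
determinant. Mahler \cite{Mahler} bounded the discriminant of a polynomial in
terms of its Mahler measure by applying Hadamard's inequality to the
Vandermonde matrix of the roots. Now the discriminant is invariant under
$\mathrm{SL}_2(\CC)$, whereas the Mahler measure is not. If the roots are near
the unit circle but their mean is far from the origin, an explicit automorphism
of the unit disc lowers the Mahler measure substantially. Since the discriminant
is a nonzero integer, the measure must then have been large to begin with.

The use of the discriminant to control the mean of the roots goes back to Schur
\cite{Schur}, see also Pritsker \cite{Pritsker}, and the discriminant is also
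the arithmetic input of \cite{bilu,FRL}. Our change of variable may be seen as
an explicit analogue of the perturbation of the metric in the work of Szpiro,
Ullmo and Zhang \cite{SUZ}. Combining it with Mahler's argument is the only
step for which we claim novelty.

Section \ref{sec1} collects three simple facts on Fourier series, Galois orbits
and the generalized degree. Section \ref{sec2} contains the one-dimensional
bound and the proof of Theorem \ref{maintheor}. Only textbook results are used
without proof.

\section{Preliminaries}\label{sec1}

The facts in this section appear in some form in \cite{DNS}.

\subsection{Fourier analysis}
The regularity of $F_0$ enters through the next lemma.

\begin{lemma}\label{lemmafourier}
If $H$ is of class $\Clf^{N+1}$ on $(\R/\Z)^N$, then
$$\frac1{2\pi}\sum_{l=1}^N
\left\|\wh{\frac{\partial H}{\partial\theta_l}}\right\|_{\mathrm L^1}
=\sum_{\bfn\neq\bfzero}\|\bfn\|_1|\wh H(\bfn)|<\infty.$$
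In particular, the Fourier series of $H$ converges absolutely and uniformly
to $H$.
\end{lemma}

\begin{proof}
Differentiating with respect to $\theta_l$ multiplies $\wh H(\bfn)$ by
$2\pi in_l$, which gives the equality. By Bessel's inequality for
$\partial^{N+1}H/\partial\theta_l^{N+1}$, each of the families
$n_l^{N+1}\wh H(\bfn)$ is square summable over $\bfn\neq\bfzero$, and hence so
is $\|\bfn\|_1^{N+1}\wh H(\bfn)$. The family $\|\bfn\|_1^{-N}$ is also square
summable, because $2N>N$. Finiteness follows from the Cauchy--Schwarz
inequality.
\end{proof}

\subsection{Galois orbits}
Let $S$ be the Galois orbit of $\bfxi\in(\bQ^\times)^N$ and $S_\bfn$ that of
$\chi^\bfn(\bfxi)$. The map $\chi^\bfn:S\to S_\bfn$ commutes with the Galois
action, which is transitive on both sets. Its fibers therefore all have the
same size, and so
\begin{equation}\label{push}
(\chi^\bfn)_*\mu_S=\mu_{S_\bfn}.
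\end{equation}

\begin{lemma}\label{lemmaradial}
We have $\displaystyle\int\sum_{l=1}^N\big|\log|z_l|\big|\,d\mu_S\leq2\h(\bfxi)$.
\end{lemma}

\begin{proof}
By \eqref{push} for the coordinate maps, we may assume that $N=1$. With the
notation of \eqref{defh}, we have $\prod_j|\alpha_j|=|f_\xi(0)|/a$. Since
$|\log r|=2\log\max\{1,r\}-\log r$ and $af_\xi(0)$ is a nonzero integer,
\[\sum_{j=1}^d\big|\log|\alpha_j|\big|=2d\h(\xi)-\log|af_\xi(0)|
\leq2d\h(\xi).\qedhere\]
\end{proof}

\subsection{The generalized degree}
For $\bfxi\in(\bQ^\times)^N$, set
$$\eta(\bfxi)=\h(\bfxi)+\frac{\log(\D(\bfxi)+1)}{\D(\bfxi)}.$$

\begin{lemma}\label{lemmadegree}
Let $\bfn\neq\bfzero$ and $d=\deg(\chi^\bfn(\bfxi))$. Then
$$\h(\chi^\bfn(\bfxi))+\frac{\log(d+1)}d\leq\|\bfn\|_1\,\eta(\bfxi).$$
\end{lemma}

\begin{proof}
Put $k=\|\bfn\|_1$. The standard properties
$\h(\alpha\beta)\leq\h(\alpha)+\h(\beta)$ and $\h(\alpha^{-1})=\h(\alpha)$
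\cite[\S1.5]{BG} give $\h(\chi^\bfn(\bfxi))\leq k\h(\bfxi)$. As
$kd\geq\D(\bfxi)$ and $\log(x+1)/x$ is decreasing,
\[\frac{\log(d+1)}d\leq k\,\frac{\log(kd+1)}{kd}
\leq k\,\frac{\log(\D(\bfxi)+1)}{\D(\bfxi)}.\qedhere\]
\end{proof}

\section{Proof of the main result}\label{sec2}

We first establish the one-dimensional bound.

\begin{prop}\label{propone}
Let $\xi\in\bQ^\times$ have degree $d$ and conjugates
$\alpha_1,\dots,\alpha_d$. Then
$$\left|\frac1d\sum_{j=1}^d\frac{\alpha_j}{|\alpha_j|}\right|
\leq4\left(\h(\xi)+\frac{\log(d+1)}d\right)^{\frac12}.$$
\end{prop}

\begin{proof}
The left-hand side is at most $1$, so we may assume that $d\geq2$ and
$\h(\xi)\leq1$. Set
$$m_j=\max\{1,|\alpha_j|\},\qquad
w=\frac1{2d}\sum_{j=1}^d\frac{\alpha_j}{m_j^2},\qquad t=|w|^2\leq\frac14,$$
and consider the $d\times d$ matrix
$$V=\big(x_j^{k-1}y_j^{d-k}\big)_{1\leq j,k\leq d},\quad\text{ where }\
x_j=\alpha_j-w\ \text{ and }\ y_j=1-\overline w\alpha_j.$$

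We first bound $\det V$ from below. Vandermonde's formula reads
$$\det V=\prod_{j<k}(x_ky_j-x_jy_k)=\prod_{j<k}(1-t)(\alpha_k-\alpha_j).$$
If $a$ is the leading coefficient of $f_\xi$, the discriminant
$a^{2d-2}\prod_{j<k}(\alpha_k-\alpha_j)^2$ is a nonzero integer. Hence
\begin{equation}\label{lower}
a^{2d-2}|\det V|^2\geq(1-t)^{d(d-1)}.
\end{equation}

We next bound it from above. The two numbers
$$|x_j|^2=|\alpha_j|^2+t-2\re(\overline w\alpha_j)\quad\text{ and }\quad
|y_j|^2=1+t|\alpha_j|^2-2\re(\overline w\alpha_j)$$
are at most $m_j^2q_j$, where $q_j=1+t-2\re(\overline w\alpha_j/m_j^2)$. Thus
$q_j\geq0$, and the squared Euclidean norm of the $j$th row of $V$ is at most
$d\,(m_j^2q_j)^{d-1}$. By the choice of $w$, the arithmetic mean of the $q_j$
is $1+t-4|w|^2=1-3t$, and so $\prod_jq_j\leq(1-3t)^d$. By Hadamard's
inequality, $|\det V|$ is at most the product of the norms of the rows. Since
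$a\prod_jm_j=e^{d\h(\xi)}$, this gives
\begin{equation}\label{upper}
a^{2d-2}|\det V|^2\leq d^d\Big(a^2\prod_{j=1}^dm_j^2q_j\Big)^{d-1}
\leq d^d\big(e^{2\h(\xi)}(1-3t)\big)^{d(d-1)}.
\end{equation}

Comparing \eqref{lower} and \eqref{upper}, we find
$1-t\leq d^{1/(d-1)}e^{2\h(\xi)}(1-3t)$. As
$1-3t\leq(1-t)(1-2t)\leq(1-t)e^{-2t}$, it follows that
\begin{equation}\label{boundt}
t\leq\h(\xi)+\frac{\log d}{2(d-1)}\leq\h(\xi)+\frac{\log(d+1)}d.
\end{equation}

Finally, for every $j$ we have
$$\left|\frac{\alpha_j}{|\alpha_j|}-\frac{\alpha_j}{m_j^2}\right|
=1-e^{-|\log|\alpha_j||}\leq\big|\log|\alpha_j|\big|.$$
Averaging over $j$ and using Lemma \ref{lemmaradial}, we obtain
\begin{equation}\label{last}
\left|\frac1d\sum_{j=1}^d\frac{\alpha_j}{|\alpha_j|}\right|
\leq2t^{\frac12}+2\h(\xi).
\end{equation}
The statement now follows from \eqref{boundt} and $\h(\xi)\leq\h(\xi)^{1/2}$.
\end{proof}

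\begin{proof}[Proof of Theorem \ref{maintheor}]
The constant $c(F)$ is finite by Lemma \ref{lemmafourier}. Let $\nu_S$ be the
image of $\mu_S$ under $(\bftheta,\bfu)\mapsto\bftheta$. Since
$|F(\bftheta,\bfu)-F_0(\bftheta)|\leq\lip(F)\sum_l|u_l|$, Lemma
\ref{lemmaradial} gives
\begin{equation}\label{radial}
\left|\int Fd\mu_S-\int F_0\,d\nu_S\right|\leq2\lip(F)\h(\bfxi).
\end{equation}
For $\bfn\neq\bfzero$, we apply Proposition \ref{propone} to
$\chi^\bfn(\bfxi)$. By \eqref{push} and Lemma \ref{lemmadegree},
\begin{equation}\label{weyl}
\left|\int e^{2\pi i\bfn\cdot\bftheta}d\nu_S\right|
=\left|\int\frac z{|z|}\,d\mu_{S_\bfn}\right|
\leq4\|\bfn\|_1^{\frac12}\,\eta(\bfxi)^{\frac12}.
\end{equation}
By Lemma \ref{lemmafourier}, the Fourier series of $F_0$ can be integrated term
by term against $\nu_S$. Its constant term is $\int Fd\lambdasn$, so
\eqref{radial} and \eqref{weyl} yield
\begin{equation}\label{general}
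\left|\int Fd\mu_S-\int Fd\lambdasn\right|\leq2\lip(F)\h(\bfxi)
+4\,\eta(\bfxi)^{\frac12}\sum_{\bfn\neq\bfzero}
\|\bfn\|_1^{\frac12}\,|\wh{F_0}(\bfn)|.
\end{equation}
We have $\|\bfn\|_1^{1/2}\leq\|\bfn\|_1$, and
$\h(\bfxi)\leq\eta(\bfxi)^{1/2}$ because $\h(\bfxi)\leq1$. By the equality in
Lemma \ref{lemmafourier}, the right-hand side of \eqref{general} is therefore
at most $c(F)(4\eta(\bfxi))^{1/2}$, as stated.
\end{proof}

\begin{rem}
Inequality \eqref{general} does not require $\h(\bfxi)\leq1$. Bounds of this
shape, with the weight $\|\bfn\|_1^{1/2}$, are due to Carneiro and Das
\cite[Theorem 5]{CD}. Their one-dimensional estimate \cite[Lemma 9]{CD} bounds
the left-hand side of \eqref{last} by $2\sqrt6\,\varepsilon^{1/2}$, where
$\varepsilon=\h(\xi)+\log(2d)/(3d)$. Our argument recovers it with $4$ in place
of $2\sqrt6$. Indeed, we may assume that $\varepsilon<1/16$, and in particular
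that $d\geq2$. Then $2\h(\xi)\leq\frac12\varepsilon^{1/2}$, and
$t\leq3\varepsilon$ by \eqref{boundt}. We conclude by \eqref{last}, since
$2\sqrt3+\frac12<4$.
\end{rem}

\end{document}
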